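# Gauss Codes and the $L$–Move

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we give a short proof of the $L$–move Markov Theorem for virtual braids, due to L. Kauffman and S. Lambropoulou [KL, Theorem 2]. The theorem says that two virtual braids have isotopic closures exactly when they are related by real conjugation and by certain $L_v$–moves. These moves cut a strand and lead the two ends, through virtual crossings, to the top and the bottom of the braid. Our proof gives more, since it shows that real conjugation can be dropped from the list. This disproves Conjecture 1 of [KL], restated in [La].

The first Markov Theorem for virtual braids is that of S. Kamada [Ka], formulated with conjugation, stabilization and two exchange moves. He compares closed braids having the same Gauss data, by means of generic homotopies of arcs in an annulus and a further argument for reordering crossings. He then puts each Reidemeister move in braided position. Kauffman and Lambropoulou follow the method of [LR]. They set up a braiding algorithm for diagrams in general position, and they track every choice and every isotopy move through it in nine lemmas. A. Bartholomew and R. Fenn [BF] obtain a Markov–type theorem for braided diagrams in many knot theories, using Vogel moves and peak reduction.

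We owe our overall plan to Kamada: show first that the class of a braid depends only on its Gauss code, and then check the Reidemeister moves. The simplification is that all the geometry of braiding is replaced by three one–line formulas. Formula (6) writes down a braid from a Gauss code. Formula (8) derives every conjugation from $L_v$–moves. Formula (9) cuts a strand in two, and its repeated use brings any braid to the form (6). No braiding charts, homotopies of braided diagrams or exchange moves are needed. We assume only the definition of virtual isotopy and the standard presentation of the virtual braid group.

Sections 2 and 3 introduce Gauss codes, virtual braids and the moves. The main result, Theorem 2, is proved in Section 4. In Section 5 we deduce the algebraic Markov Theorem of [KL] and Kamada's theorem. Section 6 treats flat, welded and unrestricted links.

## 2. Virtual Links and Gauss Codes

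All links are oriented. *Virtual isotopy* of diagrams [K] is generated by planar isotopy, the classical Reidemeister moves and the *detour move*. The latter redraws an arc having only virtual crossings as any other such arc with the same ends.

Travel along each component of a diagram, writing $c$ on passing over a real crossing $c$ and $\bar c$ on passing under it. The resulting cyclic words, some possibly empty, together with the signs $\varepsilon(c)=\pm1$, form the *Gauss code* of the diagram [K, GPV]. More generally, a Gauss code is any finite nonempty family of cyclic words in which each signed symbol occurs once barred and once unbarred. The names of the crossings and the order of the components are immaterial.

Planar isotopies and detour moves preserve the code. A classical Reidemeister move changes it in one of the following ways.

- **(I)** Insert or delete a subword $c\bar c$ or $\bar cc$, of either sign.
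- **(II)** Insert or delete a subword $cd$ together with a subword $\bar c\bar d$ or $\bar d\bar c$, where $\varepsilon(c)=-\varepsilon(d)$.
- **(III)** Reverse three two–letter subwords, with letters $\{a,b\}$, $\{\bar a,c\}$ and $\{\bar b,\bar c\}$, subject to
$$t_a\,\varepsilon(a)=t_b\,\varepsilon(b)=t_c\,\varepsilon(c). \tag{1}$$
Here $t_x=+1$ if the pair not involving $x$ is in alphabetical order, and $t_x=-1$ otherwise.

To see that a third Reidemeister move satisfies (1), draw its triangle with straight sides and vertices $a,b,c$. The top, middle and bottom strands have directions $t_c(b-a)$, $t_b(c-a)$ and $t_a(c-b)$. The sign of a crossing is that of the determinant of its over and under directions. So all three products in (1) equal $\kappa\, t_at_bt_c$, where $\kappa$ is the sign of $\det(b-a,c-a)$.

## 3. Virtual Braids

The group $VB_n$ of virtual braids up to braid isotopy has generators $\sigma_i,v_i$ for $1\le i<n$. The $\sigma_i$ satisfy the Artin relations, the $v_i$ satisfy the relations of the symmetric group, and
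$$\sigma_iv_j=v_j\sigma_i\quad(|i-j|>1),\qquad v_i\sigma_{i+1}v_i=v_{i+1}\sigma_iv_{i+1}.$$
Braids are read downward. In the positive crossing $\sigma_i$ the strand starting on the right passes over. We identify a permutation $\pi$ with the braid that joins each top position $p$ to the bottom position $p\pi$ using only virtual crossings. The transposition of $p$ and $q$ is written $v_{pq}$.

We shall use the well–known generators of the pure virtual braid group [Ba, KL2]. For $p\neq q$ put
$$\lambda_{pq}=\rho\,(v_1\sigma_1)\,\rho^{-1},$$
where $\rho$ is a permutation with $p\rho=1$ and $q\rho=2$. The choice of $\rho$ does not matter, because $v_1\sigma_1$ commutes with $v_3,v_4,\dots$. In $\lambda_{pq}^{\varepsilon}$, for $\varepsilon=\pm1$, strand $p$ crosses over strand $q$ once, with sign $\varepsilon$. All other crossings are virtual, and every strand returns to its position. For distinct $p,q,r,s$ and any permutation $\pi$ we have
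$$\lambda_{pq}\,\pi=\pi\,\lambda_{p\pi,q\pi}, \tag{2}$$
$$\sigma_i=v_i\,\lambda_{i,i+1}=\lambda_{i+1,i}\,v_i, \tag{3}$$
$$\lambda_{pq}\lambda_{rs}=\lambda_{rs}\lambda_{pq}, \tag{4}$$
$$\lambda_{pq}\lambda_{pr}\lambda_{qr}=\lambda_{qr}\lambda_{pr}\lambda_{pq}. \tag{5}$$

Indeed, (2) follows from the definition. Relation (3) follows by induction on $i$, since conjugation by $v_iv_{i+1}$ takes $v_i\sigma_i$ to $v_{i+1}\sigma_{i+1}$. By (2), the other two relations need to be checked for one choice of indices only. For (4), note that $v_1\sigma_1$ commutes with $v_3\sigma_3$. For (5), relations (2) and (3) give
$$\sigma_1\sigma_2\sigma_1=\lambda_{21}\lambda_{31}\lambda_{32}\,v_{13},\qquad \sigma_2\sigma_1\sigma_2=\lambda_{32}\lambda_{31}\lambda_{21}\,v_{13}.$$

To avoid renumbering when strands are added, we let the endpoints lie at any finite set $X$ of real abscissas. We use these as the indices of $\lambda_{pq}$ and $v_{pq}$, and we write $VB_X$ for the group. It is identified with $VB_{|X|}$ through the order of $X$. By (2), *renaming the indices by an arbitrary bijection changes a braid by a conjugation.*

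### 3.1 Braiding Gauss Codes

A *word* on $X$ is an expression
$$w=\lambda_{p_1q_1}^{\varepsilon_1}\cdots\lambda_{p_kq_k}^{\varepsilon_k}\,\pi ,$$
where $\varepsilon_j=\pm1$ and $\pi$ is a permutation of $X$. Its *code* is the Gauss code of its closure, and is read as follows (compare [Ci]). From left to right, the $j$th factor writes a letter $c_j$ on strand $p_j$ and the letter $\bar c_j$ on strand $q_j$, with $\varepsilon(c_j)=\varepsilon_j$. The strands are then strung together along the cycles $(p,\,p\pi,\,p\pi^2,\dots)$ of $\pi$.

Any braid diagram is rewritten as a word by substituting (3) and pushing the $v_i$ to the right with (2). A real crossing of sign $\varepsilon$ becomes $\lambda_{pq}^\varepsilon$, where $p$ and $q$ are the top ends of its over and under strands. So the code of this word is the code of the closed diagram.

Conversely, let $G$ be a Gauss code. Insert any finite number of *blanks* in its cyclic words, so that none remains empty. Label all letters and blanks by distinct real numbers, forming a set $X$. Let $p_c$ and $q_c$ be the labels of $c$ and $\bar c$, and let $\pi$ send each label to the next one in its cyclic word.

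**Definition 1.** A *standard word* for $G$ is a word
$$\Big(\prod_c\lambda_{p_cq_c}^{\varepsilon(c)}\Big)\,\pi\ \in VB_X \tag{6}$$
obtained in this way. By (4), the order of the factors does not affect the braid.

By construction, the code of (6) is $G$. A word is standard precisely when each strand carries at most one letter, the strands without letters being the blanks. We recover the virtual Alexander Theorem [Ka, KL].

**Theorem 1.** *Every virtual link is isotopic to the closure of a virtual braid.*

*Proof.* A diagram has the same code as the closure of a standard word for that code. Two diagrams with the same code are isotopic: match small discs about their real crossings by a planar isotopy, and then detour the remaining arcs and circles one at a time. $\square$

### 3.2 The $L_v$–moves

Take a braid diagram with endpoints $X$, and a vertical line in general position at an abscissa $q\notin X$. Add the line as a new strand, making all its crossings virtual. This defines a homomorphism $VB_X\to VB_{X\cup\{q\}}$. Detouring the new strand to the far right shows that it is the usual inclusion $VB_n\to VB_{n+1}$, followed by conjugation with the permutation that carries the last strand to its place at $q$. By (2), it sends each $\lambda_{pr}$ and $v_{pr}$ to the element of the same name, so we omit it from the notation.

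**Definition 2.** An *$L_v$–move* adds such a line and then, at a level where the line is the $i$th strand from the left, inserts one of the following braids.

| Move | Inserted braid |
|---|---|
| right virtual | $v_{i-1}$ |
| right real | $\sigma_{i-1}^{\pm1}$ |
| right under–threaded | $\sigma_{i-1}^{-1}v_{i-2}\sigma_{i-1}$ |
| left under–threaded | $\sigma_iv_{i+1}\sigma_i^{-1}$ |

We write $\sim$ for the equivalence relation generated by these moves and braid isotopy. Conjugation is not among the generators.

These are the moves of [KL, Definitions 2–4] that appear in their theorem. The two halves of the line are the two strands pulled out from the cut.

The moves preserve the isotopy class of the closure. Indeed, the two halves of the line and their closing arc form an arc with only virtual crossings. Detouring it to a short arc leaves the original closed braid with a virtual kink, a real kink, or a virtual kink pushed under a neighbouring strand.

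**Lemma 1.** *Let $\alpha,\beta\in VB_X$, $p\in X$ and $q\notin X$. Then*
$$\alpha\beta\ \sim\ \alpha\,u\,v_{pq}\,\beta\ \in VB_{X\cup\{q\}} \tag{7}$$
*for $u=1$, $u=\lambda_{qp}$, $u=\lambda_{pq}^{-1}$ and $u=\lambda_{rq}^{\varepsilon}\lambda_{rp}^{-\varepsilon}$, where $r\in X\setminus\{p\}$ and $\varepsilon=\pm1$. The case $u=1$ is a right virtual $L_v$–move.*

*Proof.* By (2) and (3),
$$\sigma_1=\lambda_{21}v_{12},\qquad \sigma_1^{-1}=\lambda_{12}^{-1}v_{12},$$
$$\sigma_2^{-1}v_1\sigma_2=\lambda_{23}^{-1}\lambda_{21}v_{13},\qquad \sigma_1v_2\sigma_1^{-1}=\lambda_{21}\lambda_{23}^{-1}v_{13},$$
and likewise with shifted indices. So the braids inserted in Definition 2 are the braids $uv_{pq}$ on consecutive positions. These positions are ordered $(p,q)$ for the virtual and real moves, $(p,r,q)$ for the right threaded move and $(q,r,p)$ for the left one.

In general, between $\alpha$ and $\beta$, lead strand $p$, and $r$ if it occurs, through virtual crossings to the required places beside the line, and then back. This is a braid isotopy of $\alpha\beta$. With the line added, the diagram reads $\alpha\rho\,\rho^{-1}\beta$ for a permutation $\rho$ of $X\cup\{q\}$. Perform the move between $\rho$ and $\rho^{-1}$ and apply (2). $\square$

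**Remark 1.** The abscissa $q$ may lie to the left of all of $X$, because strand $p$ can be led past the line before it is cut. The same freedom is present in [KL], whose Lemma 2 obtains left virtual moves from right ones by braid isotopy.

## 4. The $L$–move Markov Theorem without Conjugation

**Theorem 2.** *Two virtual braids have isotopic closures if and only if they are related by braid isotopy and finitely many of the following moves and their inverses:*

1. *right virtual $L_v$–moves;*
2. *right real $L_v$–moves;*
3. *right and left under–threaded $L_v$–moves.*

Theorem 2 of [KL] is this statement with real conjugation added to the list. It follows at once, since conjugation preserves the closure. For the proof we need three lemmas.

**Lemma 2.** *For all $\alpha,\beta\in VB_X$ we have $\alpha\beta\sim\beta\alpha$, using only right virtual $L_v$–moves and braid isotopy.*

*Proof.* Let $X'$ be a translate of $X$ disjoint from it, and denote translates by primes. Put $\tau=\prod_{p\in X}v_{pp'}$. In $VB_{X\cup X'}$ we have $\tau\beta=\beta'\tau$ and $\alpha\tau=\tau\alpha'$ by (2), and $\alpha$ commutes with $\beta'$ by (2) and (4). Hence
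$$\alpha\beta\ \sim\ \alpha\tau\beta\ =\ \alpha\beta'\tau\ =\ \beta'\alpha\tau\ =\ \beta'\tau\alpha'\ \sim\ \beta'\alpha'. \tag{8}$$
The first step applies (7) with $u=1$ to $\alpha\beta\in VB_X$, once for each new point $p'$. The last step, read backward, applies it to $\beta'\alpha'\in VB_{X'}$, once for each new point $p$. Finally, $\beta'\alpha'\in VB_{X'}$ and $\beta\alpha\in VB_X$ are the same braid. $\square$

**Lemma 3.** *Words with the same code are equivalent under $\sim$.*

*Proof.* Split a word on $X$ as $AB\pi$, where $A$ and $B$ are products of factors $\lambda^{\pm1}$. Let $p\in X$ and $q\notin X$, and let $B^*$ be $B$ with the index $p$ replaced by $q$. By (7) and (2),
$$AB\,\pi\ \sim\ A\,v_{pq}\,B\,\pi\ =\ AB^*\,(v_{pq}\pi). \tag{9}$$
The new permutation sends $p\mapsto q\mapsto p\pi$ and agrees with $\pi$ elsewhere. So strand $p$ has been cut into two successive strands, with $p$ keeping the letters written by $A$ and $q$ receiving those written by $B$. The code is unchanged.

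Cut between every two consecutive letters on every strand. This makes the two given words standard. Next, (9) with $B$ empty inserts a blank immediately after any chosen letter or blank. We may therefore arrange that the two words have equally many blanks in each gap between letters, and on each component without letters. They now differ only in the order of commuting factors and in the names of the indices. So they are conjugate, and Lemma 2 applies. $\square$

Every code is the code of some word, by (6). So Lemma 3 assigns to each code a single equivalence class of braids. We call two codes *equivalent* if their classes coincide.

**Lemma 4.** *Codes related by a move (I), (II) or (III) are equivalent.*

*Proof.* **Moves (I) and (II).** Take a standard word $w$ for the shorter code, with a blank $p$, or two blanks $p$ and $r$, at the places of insertion. The two blanks may lie in the same gap, in either order. For a new index $q$, the transposition $v_{pq}$ commutes with the factors $\lambda^{\pm 1}$ of $w$. So $v_{pq}w$ is the standard word with a further blank $q$ just after $p$. We can now read off the codes of the following words.

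| Word | Inserted at $p$ | Inserted at $r$ | Signs |
|---|---|---|---|
| $\lambda_{qp}\,v_{pq}w$ | $\bar cc$ | | $\varepsilon(c)=+1$ |
| $\lambda_{pq}^{-1}\,v_{pq}w$ | $c\bar c$ | | $\varepsilon(c)=-1$ |
| $\lambda_{rq}^{\varepsilon}\lambda_{rp}^{-\varepsilon}\,v_{pq}w$ | $\bar d\bar c$ | $cd$ | $\varepsilon(c)=-\varepsilon(d)=\varepsilon$ |
| $\lambda_{rp}^{\varepsilon}\lambda_{rp}^{-\varepsilon}\,w$ | $\bar c\bar d$ | $cd$ | $\varepsilon(c)=-\varepsilon(d)=\varepsilon$ |

The first three words are equivalent to $w$ by (7), with $\alpha=1$ and $\beta=w$. The fourth equals $w$ in the group. This gives all moves (II) and two of the four moves (I).

For the other two, let $c$ be positive and $d$ negative. Inserting $cd\bar d\bar c$ by (II) and deleting $d\bar d$ leaves a positive $c\bar c$. Inserting $\bar d\bar ccd$ and deleting $\bar cc$ leaves a negative $\bar dd$.

**Move (III).** We use induction on the number of negative crossings among $a,b,c$. If there are none, then $t_a=t_b=t_c$ by (1), so the move interchanges
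$$(ab,\ \bar ac,\ \bar b\bar c)\qquad\text{and}\qquad(ba,\ c\bar a,\ \bar c\bar b).$$
Replace the three pairs by blanks $p,q,r$, and let $w$ be a resulting standard word. The two codes are those of $\lambda_{pq}\lambda_{pr}\lambda_{qr}\,w$ and $\lambda_{qr}\lambda_{pr}\lambda_{pq}\,w$. These braids are equal by (5).

Now let $x$ be a negative crossing of the move, and call the other two $y$ and $z$. Suppress the bars, and read each of the three sites in whichever direction makes the pairs appear as $(xy,\,xz,\,yz)$. Take a new positive crossing $x'$ and a new negative crossing $x''$, barred at the site where $x$ is barred. Consider
$$(xy,\ xz,\ yz)\ \to\ (xyx'x'',\ xzx'x'',\ yz)\ \to\ (xx'yx'',\ xx'zx'',\ zy)\ \to\ (yx'',\ zx'',\ zy).$$
The first and last steps are moves (II), whatever the directions of reading. The middle step reverses the pairs $yx'$, $zx'$ and $yz$. With $x'$ in the role of $x$, the quantities $t_y$, $t_z$ and $\varepsilon(x)$ have changed sign, while $t_x$, $\varepsilon(y)$ and $\varepsilon(z)$ have not. So all three products in (1) change sign, and (1) still holds.

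The middle step is therefore a move (III) with fewer negative crossings, and the induction hypothesis applies to it. After renaming $x''$ as $x$, the composite of the three steps is the given move. $\square$

**Proof of Theorem 2.** We saw in Section 3.2 that the moves preserve the closure. Conversely, suppose two braids have isotopic closures, and write them as words. Their codes are joined by a finite sequence of moves (I), (II), (III). By Lemma 4 the two codes have the same class of braids, and by Lemma 3 this class contains both words. $\square$

**Remark 2.** Conjecture 1 of [KL] asserts that real conjugation cannot be obtained from $L_v$–moves, so Lemma 2 refutes it. The case of conjugation by a virtual crossing is [KL, Lemma 1], adapted there from an argument of R. Häring-Oldenburg. Formula (8) is a braid version of the identity $\operatorname{tr}(AB)=\operatorname{tr}((A\otimes B)P)$, where $P$ interchanges the factors. This identity is familiar from linear algebra and from traced monoidal categories [JSV].

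**Remark 3.** The two reductions in Lemma 4 are the Whitney trick and the usual device of passing a strand across a bigon; see [Ö, P]. They are also used in [Ka, KL]. Condition (1) lets us treat all orientations of the third move in one computation.

## 5. The Algebraic Markov Equivalence

**Theorem 3** ([KL, Theorem 3]). *Two virtual braids have isotopic closures if and only if they are related by the group relations and finitely many of the following moves and their inverses, where $\alpha\in VB_n$:*

1. *conjugation in $VB_n$;*
2. *$\alpha\to\alpha v_n$ and $\alpha\to\alpha\sigma_n^{\pm1}$;*
3. *$\alpha\to\alpha\,\sigma_n^{-1}v_{n-1}\sigma_n$;*
4. *$\alpha\to\alpha\,v_nv_{n-1}\sigma_{n-1}v_n\sigma_{n-1}^{-1}v_{n-1}v_n$.*

*Proof.* Moves 2, 3 and 4 are instances of (7) with $X=\{1,\dots,n\}$, $\beta=1$ and $q=n+1$. In move 2 we have $p=n$. In move 3 we have $(p,r,\varepsilon)=(n-1,n,-1)$, and in move 4 we have $(p,r,\varepsilon)=(n,n-1,+1)$. So all four moves preserve the closure.

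Conversely, the proof of Theorem 2 used $L_v$–moves only in the form (7). Conjugating both sides turns (7) into $\beta\alpha\to\beta\alpha\,uv_{pq}$. A renaming of indices, which is again a conjugation on each side, brings $p,q,r$ to the positions just listed. $\square$

**Remark 4.** Kamada's theorem [Ka] has, in place of moves 3 and 4, the exchange moves
$$\alpha\sigma_n^{-1}\beta\sigma_n\leftrightarrow\alpha v_n\beta v_n,\qquad \iota(\alpha)\sigma_1^{-1}\iota(\beta)\sigma_1\leftrightarrow\iota(\alpha)v_1\iota(\beta)v_1 .$$
Here $\alpha,\beta\in VB_n$, and $\iota$ adds a strand on the left. On the closure, each exchange move is a real and a virtual second Reidemeister move.

Up to conjugation, the exchange moves turn $\alpha\sigma_n^{-1}v_{n-1}\sigma_n$ into $\alpha v_{n-1,n+1}$, and $\iota(\alpha)\sigma_1v_2\sigma_1^{-1}$ into $\iota(\alpha)v_{13}$. After renaming indices, they thus reduce moves 3 and 4 to virtual stabilizations. So Kamada's theorem follows from Theorem 3.

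## 6. Flat, Welded and Unrestricted Links

Flat virtual links are virtual links modulo crossing changes. Welded links allow the forbidden move $F_1$, in which an arc passes over a virtual crossing. Unrestricted links also allow $F_2$, in which an arc passes under one. The corresponding braid groups are the quotients of $VB_n$ by the matching relations below. The third column rewrites each relation by means of (2) and (3).

| Move | Relation | Rewritten relation | Effect on the code |
|---|---|---|---|
| crossing change | $\sigma_i^2=1$ | $\lambda_{pq}=\lambda_{qp}^{-1}$ | swaps $c$ with $\bar c$ and negates $\varepsilon(c)$ |
| $F_1$ | $v_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_iv_{i+1}$ | $\lambda_{pq}\lambda_{pr}=\lambda_{pr}\lambda_{pq}$ | swaps adjacent unbarred letters |
| $F_2$ | $\sigma_i\sigma_{i+1}v_i=v_{i+1}\sigma_i\sigma_{i+1}$ | $\lambda_{qp}\lambda_{rp}=\lambda_{rp}\lambda_{qp}$ | swaps adjacent barred letters |

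The next statement contains Theorems 4–8 of [KL]. Its algebraic welded case is due to Kamada [Ka].

**Theorem 4.** *Theorems 2 and 3 hold for flat, welded and unrestricted links and their braid groups. In the last two cases the threaded moves, and moves 3 and 4 of Theorem 3, may be omitted.*

*Proof.* We only need to extend Lemma 4 to the new moves on codes. Erase the crossings involved, leaving blanks at the sites of the move, and take a standard word $w$. The codes before and after the move are those of $Aw$ and $Bw$, where $(A,B)$ is, respectively,
$$(\lambda_{pq}^{\varepsilon},\ \lambda_{qp}^{-\varepsilon}),\qquad (\lambda_{pq}^{\varepsilon}\lambda_{pr}^{\delta},\ \lambda_{pr}^{\delta}\lambda_{pq}^{\varepsilon}),\qquad (\lambda_{qp}^{\varepsilon}\lambda_{rp}^{\delta},\ \lambda_{rp}^{\delta}\lambda_{qp}^{\varepsilon}),$$
with $\varepsilon,\delta=\pm1$. In each case $A=B$ in the quotient group.

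The threaded moves were used only for the third row of the table in Lemma 4. When $F_1$ is allowed, that row follows from the fourth: insert $dc$ and $\bar d\bar c$, and then swap $d$ with $c$. $\square$
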